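# The royal Γ-interpolation theorem by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler, Lykova and Young constructed the rational Γ-inner functions with prescribed royal nodes and values from the solutions of an interpolation problem for finite Blaschke products. We give a short, self-contained proof of their theorem, including the parametrization of Blaschke products that its statement requires. The numerators and denominators of those Blaschke products span a two-dimensional space, and the solvability condition says that one $2\times2$ matrix is symmetric. The proof uses only zero counting for polynomials, linear algebra and the maximum principle.

## 1. The theorem

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. Put
$$
\Gamma=\{(z+w,zw):|z|,|w|\le1\},\qquad b\Gamma=\{(z+w,zw):|z|=|w|=1\},
$$
and let $\mathcal R=\{(s,p):s^2=4p\}$ be the royal variety. For $\omega\in\mathbb T$ put
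$$
\Phi_\omega(s,p)=\frac{2\omega p-s}{2-\omega s}.
$$

A *rational Γ-inner function* is a rational map $h=(s,p)$ with $h(\mathbb D)\subset\Gamma$ and $h(\mathbb T)\subset b\Gamma$. Its degree is the degree of the finite Blaschke product $p$. This is also the topological degree of $h|_{\mathbb T}$, because the homotopy $(s,p)\mapsto(ts,p)$ retracts $b\Gamma$ onto $\{0\}\times\mathbb T$.

Fix $n\ge1$ and $0\le k\le n$. The *data* consist of distinct *nodes* $\sigma_1,\dots,\sigma_n$, values $\eta_1,\dots,\eta_n$ and positive numbers $\rho_1,\dots,\rho_k$. Here $\sigma_j,\eta_j\in\mathbb T$ for $j\le k$, and $\sigma_j,\eta_j\in\mathbb D$ for $j>k$. Write $Au(\lambda)=\lambda u'(\lambda)/u(\lambda)$. For a finite Blaschke product $u$, this is the derivative of $\arg u$ along $\mathbb T$.

**Problem (B).** Find a Blaschke product $\varphi$ of degree $n$ such that
$$
\varphi(\sigma_j)=\eta_j\quad(j\le n),\qquad A\varphi(\sigma_j)=\rho_j\quad(j\le k).\tag{1}
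$$

**Problem (R).** Find a rational Γ-inner function $h=(s,p)$ of degree $n$, with $h(\mathbb D)\not\subset\mathcal R$, such that
$$
h(\sigma_j)=(-2\eta_j,\eta_j^2)\quad(j\le n),\qquad Ap(\sigma_j)=2\rho_j\quad(j\le k).
$$

Fix any $\tau\in\mathbb T$ that is not a node. A *normalized parametrization* at $\tau$ is a matrix $\Theta=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ of polynomials of degree at most $n$ with the following properties:

- $\Theta(\tau)=I$;
- $\varphi_\zeta=(a\zeta+b)/(c\zeta+d)$ solves (B) for all but at most $k$ values of $\zeta\in\mathbb T$;
- every solution of (B) equals $\varphi_\zeta$ for some $\zeta\in\mathbb T$.

**Theorem** (Agler, Lykova and Young [1]).

**(i)** *If (B) is solvable, it has exactly one normalized parametrization at $\tau$, and $|c|\le|d|$ on $\overline{\mathbb D}$.*

**(ii)** *Problem (R) is solvable if and only if (B) is solvable and there are $s_0,p_0\in\mathbb C$ such that*
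$$
|s_0|<2,\qquad |p_0|=1,\qquad s_0=\bar s_0p_0,\qquad s_0a-2b+2p_0c-s_0d=0.\tag{2}
$$

**(iii)** *In that case $h\mapsto h(\tau)$ is a bijection from the solutions of (R) onto the pairs satisfying (2). Its inverse is given by*
$$
s=2\,\frac{2p_0c-s_0d}{s_0c-2d},\qquad p=\frac{-2p_0a+s_0b}{s_0c-2d}.\tag{3}
$$

**(iv)** *Let $h$ solve (R). The zeros of $s^2-4p$ in $\overline{\mathbb D}$ are exactly the nodes, simple in $\mathbb D$ and double on $\mathbb T$. The solutions of (B) are exactly the functions $\Phi_\omega\circ h$ with $\omega\in\mathbb T\setminus\{-\bar\eta_1,\dots,-\bar\eta_k\}$.*

Part (ii) is the main theorem, [1, Theorem 1.5]. The other parts collect the accompanying statements from [1, Theorems 1.6, 3.9, 4.9, Corollary 3.12 and Remark 4.11].

### Previous work

The proof in [1] starts from Pick matrices. It invokes a mixed interior and boundary version of Sarason's interpolation theorem [9], including the singular and minimally positive cases. It then constructs $\Theta$ using a rank bound, augmented Pick matrices of orders $n+1$ and $n+2$, and an argument that a suitable $\tau$ exists. The passage between (B) and (R) uses computations of boundary derivatives, a cancellation theorem and a membership criterion for $\Gamma$ quoted from [2], and the structure theory of [3].

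Alshammari and Lykova [5] proved an analogue for the tetrablock, taking the parametrization from [1]. Parametrizations of this kind can also be obtained from Pick matrices and Stein identities; see [7] and, for boundary nodes, [8]. I know of no other proof of (ii).

### What is new

The contribution is the proof, which uses no interpolation theorem and no Pick matrix. We obtain $\Theta$, for every $\tau$, as a basis of a two-dimensional space $V$ whose elements are determined by their values at $\tau$. Both directions of (ii) then come from one identity:
$$
G\begin{pmatrix}2p&-s\\-s&2\end{pmatrix}
=\Theta\begin{pmatrix}2p_0&-s_0\\-s_0&2\end{pmatrix}
=\begin{pmatrix}2p_0a-s_0b&2b-s_0a\\2p_0c-s_0d&2d-s_0c\end{pmatrix},\tag{$*$}
$$
where $G$ is the denominator of $p$. The last equation in (2) says exactly that the right side is symmetric. The entries of $(*)$ give (3), and its determinant locates the zeros of $s^2-4p$.

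Several ingredients are known. Treating interpolants as pairs of polynomials generated by a $2\times2$ polynomial matrix is classical in unconstrained rational interpolation; see [6]. The description of $b\Gamma$ is from [4]. The polynomial form of $h$ and the factorization of $s^2-4p$ in Section 4 are from [3], and the idea of solving (B) by $\Phi_\omega\circ h$ is from [1]. Everything needed from these sources is proved below.

Sections 2–5 contain the whole proof. Section 6 is a supplement that recovers the closed formulas of [1] for $a,b,c,d$.

## 2. Preliminaries

Let $\mathcal P_m$ be the space of polynomials of degree at most $m$. Call a polynomial *stable* if it has no zero in $\overline{\mathbb D}$. For $f\in\mathcal P_n$ put
$$
\tilde f(\lambda)=(\lambda/\tau)^n\,\overline{f(1/\bar\lambda)}.
$$
This is a conjugate-linear involution of $\mathcal P_n$, and $\tilde f=(\lambda/\tau)^n\bar f$ on $\mathbb T$. For $W\in\mathcal P_{2n}$ define $W^\dagger$ in the same way with exponent $2n$, so that $(fg)^\dagger=\tilde f\tilde g$.

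A quotient $f/g$ with $f,g\in\mathcal P_n$ can have degree $n$ only if it is in lowest terms. The formula for a finite Blaschke product therefore gives
$$
f/g\text{ is a Blaschke product of degree }n\iff g\text{ is stable and }f=\gamma\tilde g\text{ for some }\gamma\in\mathbb T.\tag{4}
$$

Put
$$
q(\lambda)=\prod_{j=1}^n\frac{1-\bar\sigma_j\lambda}{1-\bar\sigma_j\tau},\qquad\text{so that}\qquad
\tilde q(\lambda)=\prod_{j=1}^n\frac{\lambda-\sigma_j}{\tau-\sigma_j},
$$
and let $Q=q\tilde q$. Then $Q^\dagger=Q$ and $Q(\tau)=1$.

For rational functions without poles in $\overline{\mathbb D}$, write $u\sim v$ if $u$ and $v$ have the same values at all nodes and the same first derivatives at the boundary nodes. This relation respects sums and products and preserves conditions (1). Note that $Q\sim0$.

**Lemma 1.** *If $W\in\mathcal P_{2n}$, $W\sim0$, and $W^\dagger$ is a constant multiple of $W$, then $W=W(\tau)Q$.*

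*Proof.* At an interior node we have $W(\sigma_j)=W^\dagger(\sigma_j)=0$. The second equality means that $W(1/\bar\sigma_j)=0$ if $\sigma_j\neq0$, and that $\deg W<2n$ if $\sigma_j=0$. At a boundary node, $W$ vanishes at least twice. Hence $Q$ divides $W$ and $\deg W\le\deg Q$. Evaluate at $\tau$ to find the constant. ∎

**Lemma 2.** *A rational map $h=(s,p)$ without poles in $\overline{\mathbb D}$ is Γ-inner if and only if $|p|=1$, $s=\bar sp$ and $|s|\le2$ on $\mathbb T$.*

*Proof.* Points of $b\Gamma$ satisfy these three conditions. Conversely, suppose a point $(s,p)$ satisfies them, and write $p=u^2$. Then $s/u=2\cos t$ for some real $t$, so $(s,p)=(z+w,zw)$ with $z,w=ue^{\pm it}\in\mathbb T$.

It remains to show that $h(\mathbb T)\subset b\Gamma$ implies $h(\mathbb D)\subset\Gamma$. For $\lambda\in\mathbb D$ write $h(\lambda)=(z+w,zw)$. Each power sum $z^m+w^m$ is a polynomial in $s(\lambda)$ and $p(\lambda)$. The maximum principle thus gives $|zw|\le1$ and $|z^m+w^m|\le2$ for all $m$. If $|z|>1$, then $|w|<1$ and the power sums are unbounded. Hence $|z|\le1$, and likewise $|w|\le1$. ∎

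We shall also use the identity
$$
4p-s^2=p\,(4-|s|^2)\qquad\text{whenever }s=\bar sp.\tag{5}
$$

## 3. The solutions of (B) span a plane

Suppose that (B) has a solution $\varphi$. By (4), write $\varphi=N/D$ with $D\in\mathcal P_n$ stable, $D(\tau)=1$ and $N=\zeta_0\tilde D$, where $\zeta_0=\varphi(\tau)\in\mathbb T$. Define
$$
L(f,g)=fD-gN,\qquad V=\{(f,g)\in\mathcal P_n\times\mathcal P_n:\ L(f,g)\in\mathbb CQ\}.
$$
We regard pairs as column vectors. Since $\tilde D=\bar\zeta_0N$ and $\tilde N=\bar\zeta_0D$,
$$
L(f,g)^\dagger=-\bar\zeta_0\,L(\tilde g,\tilde f).\tag{6}
$$
In particular, $V$ is invariant under $(f,g)\mapsto(\tilde g,\tilde f)$.

**Lemma 3.**

**(a)** *If $(f,g)\in V$ and $g$ is stable, then $f/g\sim\varphi$. If $f,g\in\mathcal P_n$ and $f/g$ solves (B), then $(f,g)\in V$.*

**(b)** *There is a unique matrix $\Theta=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with columns in $V$ and $\Theta(\tau)=I$. Every $v\in V$ satisfies $v=\Theta\,v(\tau)$.*

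**(c)** *We have $a=\tilde d$, $b=\tilde c$ and $\det\Theta=Q$.*

**(d)** *The polynomial $d$ is stable, and $|c|\le|d|$ on $\overline{\mathbb D}$, with equality exactly at the boundary nodes.*

*Proof.* (a) For stable $g$, the identity $L(f,g)=gD\,(f/g-\varphi)$ shows that $f/g\sim\varphi$ if and only if $L(f,g)\sim0$. This proves the first claim. If $f/g$ solves (B), then by (4) $g$ is stable and $(\tilde g,\tilde f)=\bar\gamma(f,g)$. By (6), Lemma 1 then applies to $L(f,g)$.

(b) The space $V$ is the kernel of a linear map from $\mathcal P_n\times\mathcal P_n$, of dimension $2n+2$, to $\mathcal P_{2n}/\mathbb CQ$, of dimension $2n$. So $\dim V\ge2$.

Suppose that $(f,g)\in V$ vanishes at $\tau$. Since $Q(\tau)=1$, we get $fD=gN$. The polynomials $N$ and $D$ are coprime and $\deg N=n$, so $(f,g)=t(N,D)$ for a constant $t$. Then $t=g(\tau)=0$. Thus evaluation at $\tau$ is an isomorphism $V\to\mathbb C^2$, which proves (b).

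(c) The pair $(\tilde d,\tilde b)$ lies in $V$ and has value $(1,0)$ at $\tau$, so it equals $(a,c)$. By (b), $(N,D)=(a\zeta_0+b,\ c\zeta_0+d)$. Hence $ad-bc=L(a,c)\in\mathbb CQ$, and evaluation at $\tau$ gives $ad-bc=Q$.

(d) On $\mathbb T$, part (c) gives $|d|^2-|c|^2=|q|^2$. Since $D=d+\zeta_0c$ is stable, the function
$$
\operatorname{Re}\frac{d-\zeta_0c}{d+\zeta_0c}=\frac{|d|^2-|c|^2}{|D|^2}
$$
is harmonic near $\overline{\mathbb D}$. On $\mathbb T$ it vanishes at the boundary nodes and is positive elsewhere. It is therefore positive in $\mathbb D$. Finally, a zero of $d$ in $\overline{\mathbb D}$ would be a zero of $c$, and hence of $D$. ∎

**Proof of (i).** Let $\zeta\in\mathbb T$ and $g=c\zeta+d$. By Lemma 3(c), $a\zeta+b=\zeta\tilde g$. By (d), $g$ is stable unless $\zeta=-d(\sigma_j)/c(\sigma_j)$ for some $j\le k$. For every other $\zeta$, the function $\varphi_\zeta$ solves (B), by (4) and (a).

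Conversely, write any solution as $f/g$ with $f,g\in\mathcal P_n$ and $g(\tau)=1$. By (a) and (b), it equals $\varphi_\zeta$ with $\zeta=f(\tau)\in\mathbb T$. So $\Theta$ is a normalized parametrization.

If $\Theta_1$ is another one at $\tau$, then (a) gives $\Theta_1\binom{\zeta}{1}\in V$ for two distinct values of $\zeta$. The columns of $\Theta_1$ therefore lie in $V$, and $\Theta_1=\Theta$ by (b). ∎

## 4. Necessity in (ii), and proof of (iv)

Let $h=(s,p)$ solve (R), and put $(s_0,p_0)=h(\tau)$. By Lemma 2, $|p_0|=1$ and $s_0=\bar s_0p_0$.

**Step 1: a common denominator.** By (4), $p=p_0\tilde G/G$ with $G\in\mathcal P_n$ stable and $G(\tau)=1$. Put $S=sG$. The relation $s=\bar sp$ gives
$$
S(\lambda)=p_0(\lambda/\tau)^n\,\overline{S(1/\bar\lambda)}
$$
on $\mathbb T$, and hence identically. Since $S$ has no pole in $\overline{\mathbb D}$, it follows that $S$ has no pole in $\mathbb C$ and is $O(|\lambda|^n)$ at infinity. Thus $S\in\mathcal P_n$ and $S=p_0\tilde S$.

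**Step 2: the zeros of $4p-s^2$.** This function vanishes at every node. By (5), $(4p-s^2)/p\ge0$ on $\mathbb T$, so its zeros on $\mathbb T$ are multiple. Hence $4p\sim s^2$. In particular $As(\sigma_j)=\frac12Ap(\sigma_j)=\rho_j$ for $j\le k$, so $-s/2$ satisfies (1).

Lemma 1 applies to $G^2(4p-s^2)=p_0(4G\tilde G-S\tilde S)$ and gives
$$
G^2(4p-s^2)=(4p_0-s_0^2)\,Q.\tag{7}
$$
The constant is nonzero because $h(\mathbb D)\not\subset\mathcal R$. This proves the first assertion of (iv). By (5) and the maximum principle, $|s|<2$ on $\overline{\mathbb D}$ except at the boundary nodes. In particular, $|s_0|<2$.

**Step 3: solutions of (B).** For $\omega\in\mathbb T$ put
$$
\binom{f_\omega}{g_\omega}
=G\begin{pmatrix}2p&-s\\-s&2\end{pmatrix}\binom{\omega}{1}
=\binom{2\omega p_0\tilde G-S}{2G-\omega S}.
$$
Then $\Phi_\omega\circ h=f_\omega/g_\omega$, and $f_\omega=\omega p_0\tilde g_\omega$ by Step 1. By Step 2, $g_\omega=G(2-\omega s)$ is stable exactly when $\omega\notin\{-\bar\eta_1,\dots,-\bar\eta_k\}$. So, by (4), these are exactly the $\omega$ for which $\Phi_\omega\circ h$ is a Blaschke product of degree $n$.

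For such $\omega$, the relation $4p\sim s^2$ gives
$$
\Phi_\omega\circ h\sim\frac{\omega s^2/2-s}{2-\omega s}=-\frac s2 .
$$
Thus $\Phi_\omega\circ h$ solves (B), and Section 3 applies.

**Step 4: the matrix identity.** By Lemma 3(a), $(f_\omega,g_\omega)\in V$ for two distinct values of $\omega$. Both columns of $G\begin{pmatrix}2p&-s\\-s&2\end{pmatrix}$ therefore lie in $V$, and Lemma 3(b) gives $(*)$. The left side of $(*)$ is symmetric, so the last equation in (2) holds. Comparing entries gives (3).

Finally, applying $(*)$ to $\binom\omega1$ gives $\Phi_\omega\circ h=\varphi_\zeta$, where
$$
\zeta=\Phi_\omega(s_0,p_0)=p_0\,\frac{\omega-\bar s_0/2}{1-\omega s_0/2}.
$$
This Möbius map takes $\mathbb T$ onto $\mathbb T$. By (i), every solution of (B) is thus some $\Phi_\omega\circ h$. Together with Step 3, this proves (iv). ∎

## 5. Sufficiency in (ii), and proof of (iii)

Suppose that (B) is solvable and that (2) holds. Put
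$$
G=d-\tfrac12s_0c,\qquad S=s_0a-2b=s_0d-2p_0c.
$$
By Lemma 3(d), $G$ is stable. Define $h=(s,p)$ by (3). Then $s=S/G$, the identity $(*)$ holds, and $h(\tau)=(s_0,p_0)$.

Lemma 3(c) and the relation $s_0=\bar s_0p_0$ give
$$
p_0\tilde G=p_0a-\tfrac12s_0b=pG,\qquad p_0\tilde S=s_0d-2p_0c=S.
$$
So $p$ is a Blaschke product of degree $n$, and on $\mathbb T$ we have $\bar sp=p_0\tilde S/G=s$.

Taking determinants in $(*)$ gives (7). By (5), on $\mathbb T$ this becomes
$$
|G|^2\,(4-|s|^2)=(4-|s_0|^2)\,|q|^2\ge0 .
$$
By Lemma 2, $h$ is Γ-inner. Since $h(\tau)\notin\mathcal R$, continuity gives $h(\mathbb D)\not\subset\mathcal R$.

The second column $(-S,2G)$ of $(*)$ lies in $V$, so $-s/2\sim\varphi$ by Lemma 3(a). By (7), $p\sim s^2/4\sim\varphi^2$. Therefore $h(\sigma_j)=(-2\eta_j,\eta_j^2)$ for all $j$, and $Ap(\sigma_j)=2\rho_j$ for $j\le k$. Thus $h$ solves (R), which completes (ii).

We have produced a solution with $h(\tau)=(s_0,p_0)$ for each pair satisfying (2). Section 4 shows that, for every solution $h$, the pair $h(\tau)$ satisfies (2) and determines $h$ through (3). This proves (iii), and the Theorem. ∎

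## 6. Supplement: closed formulas for Θ

The space $V$ also yields the formulas used in the algorithm of [1, Section 5]. Let $M=(m_{ij})$ be the Pick matrix, with $m_{jj}=\rho_j$ for $j\le k$ and $m_{ij}=(1-\bar\eta_i\eta_j)/(1-\bar\sigma_i\sigma_j)$ otherwise. Let $x_\lambda$ and $y_\lambda$ be the columns with entries $1/(1-\bar\sigma_i\lambda)$ and $\bar\eta_i/(1-\bar\sigma_i\lambda)$, respectively. Put $\ell(\lambda)=1-\bar\tau\lambda$.

**Proposition.** *If (B) is solvable, then $M$ is invertible and*
$$
\begin{aligned}
a&=q\,(1-\ell\,x_\tau^*M^{-1}x_\lambda), & b&=q\,\ell\,y_\tau^*M^{-1}x_\lambda,\\
c&=-q\,\ell\,x_\tau^*M^{-1}y_\lambda, & d&=q\,(1+\ell\,y_\tau^*M^{-1}y_\lambda).
\end{aligned}
$$

*Proof.* Let $(f,g)\in V$ have value $(\alpha,\beta)$ at $\tau$. The entries of $x_\lambda$ are linearly independent functions of $\lambda$, so the entries of $qx_\lambda$ form a basis of $\mathcal P_{n-1}$. Hence there are row vectors $u,v$ with
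$$
f=q\,(\alpha-\ell\,ux_\lambda),\qquad g=q\,(\beta-\ell\,vx_\lambda).
$$
Reflecting gives $\tilde f(\sigma_i)=\kappa_i\bar u_i$ and $\tilde g(\sigma_i)=\kappa_i\bar v_i$, where $\kappa_i=(\tau-\sigma_i)\,\tilde q\,'(\sigma_i)\ne0$. Since $(\tilde g,\tilde f)\in V$, we have $\tilde g(\sigma_i)=\eta_i\tilde f(\sigma_i)$. Thus $v_i=\bar\eta_iu_i$, that is, $vx_\lambda=uy_\lambda$. Consequently
$$
\frac{L(f,g)}{q\,D\,\ell}
=\frac{\alpha-\beta\varphi(\lambda)}{1-\bar\tau\lambda}-\sum_{i=1}^n u_i\,\frac{1-\bar\eta_i\varphi(\lambda)}{1-\bar\sigma_i\lambda}.
$$
The left side is a constant multiple of $\tilde q/(D\ell)$, so it vanishes at every node. Let $\lambda\to\sigma_j$, using l'Hôpital's rule when $i=j\le k$. We obtain
$$
uM=\alpha x_\tau^*-\beta y_\tau^* .
$$

In particular, the row space of $M$ contains $x_\tau^*$ for every $\tau\in\mathbb T$ that is not a node. These vectors span $\mathbb C^n$, so $M$ is invertible. Solving for $u$ with $(\alpha,\beta)=(1,0)$ and $(0,1)$ gives the formulas. ∎

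## References

Statement numbers for [1] refer to the arXiv version revised in October 2016.

1. J. Agler, Z. A. Lykova and N. J. Young, *Finite Blaschke products and the construction of rational Γ-inner functions*, J. Math. Anal. Appl. **447** (2017), 1163–1196; arXiv:1505.02415.
2. J. Agler, Z. A. Lykova and N. J. Young, *Extremal holomorphic maps and the symmetrized bidisc*, Proc. London Math. Soc. **106** (2013), 781–818.
3. J. Agler, Z. A. Lykova and N. J. Young, *Algebraic and geometric aspects of rational Γ-inner functions*, arXiv:1502.04216.
4. J. Agler and N. J. Young, *The hyperbolic geometry of the symmetrized bidisc*, J. Geom. Anal. **14** (2004), 375–403.
5. H. O. Alshammari and Z. A. Lykova, *Interpolation by holomorphic maps from the disc to the tetrablock*, arXiv:2101.02306.
6. A. C. Antoulas, J. A. Ball, J. Kang and J. C. Willems, *On the solution of the minimal rational interpolation problem*, Linear Algebra Appl. **137/138** (1990), 511–573.
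7. J. A. Ball, I. Gohberg and L. Rodman, *Interpolation of Rational Matrix Functions*, Operator Theory: Advances and Applications **45**, Birkhäuser, 1990.
8. V. Bolotnikov, *Boundary interpolation by finite Blaschke products*, arXiv:1609.09843.
9. D. Sarason, *Nevanlinna–Pick interpolation with boundary data*, Integral Equations Operator Theory **30** (1998), 231–250.
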